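# Likelihood Cross-validation under Arbitrary Tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Likelihood cross-validation (CV) is one of the oldest rules for choosing the bandwidth of a kernel density estimate. It has been known since 1981 that a few extreme observations can make it inconsistent. We determine exactly when it is strongly consistent, for a class of radial kernels $\kappa$ that includes the Gaussian, Laplace and Student kernels. With $\sigma(\|x\|)=-x\cdot\nabla\log\kappa(x)$, the cross-validated estimate converges almost surely in $L^1$ if and only if $\mathbb E\,\sigma(\|X\|)<\infty$. This holds in every dimension, for K-fold, leave-one-out and leave-$p$-out CV, with no other condition on the density. Thus the Gaussian kernel succeeds exactly when the variance is finite, and Student kernels succeed for every density. For the latter we also prove a non-asymptotic oracle inequality in Hellinger risk, valid for all densities, and show that its logarithmic factor cannot be removed.

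**Keywords:** cross-validation, kernel density estimation, extreme observations, universal consistency, concentration inequalities.

## 1 Introduction

A natural way to choose the bandwidth of a kernel density estimate is to maximize the likelihood of held-out observations. This rule goes back to Habbema et al. (1974) and Duin (1976), and it is what a generic CV routine computes when the score is the log-likelihood. Its weakness is well known. An isolated observation has a very small likelihood unless the bandwidth is large, so a handful of extremes may decide the bandwidth for the whole sample. Schuster and Gregory (1981) showed that, with a compactly supported kernel, this already happens for exponential tails.

Their example raises two questions. For which densities is the rule consistent? Is there a kernel that makes it consistent for all densities? To our knowledge, answers have been available only for compactly supported kernels or for special families of densities.

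**Purpose of this work and leading example.** We answer both questions, in the sense of almost sure convergence, for a large class of positive kernels. Our leading example is the Student kernel, for which the rule turns out to need no assumption at all on the density.

The approach comes from Aghbalou et al. (2022), who study CV estimates of a classification risk on a region of small probability $\alpha$. They combine two observations. First, in a balanced CV scheme each observation has total validation weight $1/n$, however many splits there are. Second, the influence of one observation should be measured by its variance, which carries a factor $\alpha$, and not by its worst case.

Here the region that matters is the one where the sample is sparse at the scale of the bandwidth. Its probability is unknown and changes with the bandwidth. We show that this probability is dominated by the Hellinger risk, so the fluctuations of the criterion can be absorbed into the risk.

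**Related works regarding likelihood cross-validation.** Chow et al. (1983) prove consistency when both the density and the kernel have compact support; see also Devroye and Györfi (1985, Chapter 6). Broniatowski et al. (1989) obtain the closest earlier characterization. On the real line, for compactly supported kernels and under regularity conditions, they show that consistency is equivalent to stability of the sample extremes.

Hall (1987) analyses the Kullback–Leibler loss for univariate densities with prescribed tail behaviour. The idea that the tails of the kernel must be heavy enough for those of the density, and that a heavy-tailed kernel can repair the rule, is due to him. Marron (1985) and Wu (2019) instead modify the criterion. The oracle results of van der Laan et al. (2004) assume densities bounded away from zero and infinity and validation sets of growing size, which excludes leave-one-out.

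Other selectors are better understood. Least-squares CV is asymptotically optimal for bounded densities (Stone, 1984), but is not consistent for all densities (Devroye, 1989). Guarantees for all densities are known for the minimum distance method of Devroye and Lugosi (1996) and for procedures built on robust tests (Birgé et al., 2015; Baraud et al., 2017). These replace the likelihood by another criterion. Our subject is the unmodified rule.

**Contributions.** We obtain three results, each valid in every dimension and for every balanced CV scheme.

*(i)* A necessary and sufficient condition for strong $L^1$ consistency, namely integrability of the scale score of the kernel. Kernels with a bounded score, and only those in our class, are consistent for all densities.

*(ii)* For bounded scores, an oracle inequality in Hellinger risk for all densities, with a factor $\log n$ and a remainder $(\log n)^3/n$.

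*(iii)* A matching example showing that the factor $\log n$ is necessary.

**Outline.** Section 2 sets up the framework. Section 3 contains the consistency criterion, and Section 4 the oracle inequality and its tightness. Section 5 derives rates of convergence, and Section 6 discusses what remains open. Appendix A lists the published tools we use. Complete proofs are in Appendix B.

## 2 Kernel estimates, sparse regions and cross-validation: framework

### 2.1 Cross-validated likelihood

Let $X,X_1,X_2,\dots$ be i.i.d. in $\mathbb R^d$, with law $\mu$ and density $f$. The norm is Euclidean. Let $\kappa(u)=\phi(\|u\|)$ be a probability density and $\kappa_h(u)=h^{-d}\kappa(u/h)$. The estimate trained on $T\subset\{1,\dots,n\}$ is
$$f_{T,h}(x)=\frac1{|T|}\sum_{l\in T}\kappa_h(x-X_l),$$
and $f_{n,h}$ denotes the estimate trained on the full sample.

A CV scheme is a deterministic family of validation sets $V_1,\dots,V_K$ of common size $n_V$. The training sets are their complements $T_j$, of size $m=n-n_V$. For a function $g$ of a point and a training set, write
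$$\langle g(x,T)\rangle=\frac1{Kn_V}\sum_{j=1}^K\sum_{i\in V_j}g(X_i,T_j).$$
We call $(X_i,T_j)$ with $i\in V_j$ a *validation pair*. Given a set $\Lambda_n$ of candidate bandwidths, the rule under study is
$$\mathrm{CV}(h)=\langle\log f_{T,h}(x)\rangle,\qquad \hat h_n\in\operatorname*{arg\,max}_{h\in\Lambda_n}\mathrm{CV}(h),\qquad \hat f_n=f_{n,\hat h_n}.$$
Our results hold for any measurable choice of the maximizer.

### 2.2 Working assumptions

The first assumption is the balance condition of Aghbalou et al. (2022), together with a bound on the validation size.

**Assumption 1 (Balanced scheme).** We have $1\le n_V\le n/2$, and every index belongs to the same number of validation sets.

This covers leave-one-out, leave-$p$-out with $p\le n/2$, and K-fold when $K$ divides $n$. Accordingly, $n\ge4$ runs through the multiples of a fixed integer $n_0$, which may be $1$. Counting gives
$$\langle g(x)\rangle=\frac1n\sum_{i=1}^n g(X_i),\qquad f_{n,h}=\frac1K\sum_{j=1}^K f_{T_j,h}.\tag{2.1}$$

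**Assumption 2 (Kernel).** The profile $\phi$ is positive and continuous on $[0,\infty)$, and continuously differentiable on $(0,\infty)$. Its *scale score*
$$\sigma(s)=-s\,\phi'(s)/\phi(s),\qquad \sigma(0)=0,$$
is nonnegative and nondecreasing. There are $D\ge1$ and $s_1>0$ such that $\sigma(2s)\le D\sigma(s)$ for $s\ge s_1$.

The score governs every comparison between bandwidths, through the identity
$$\log\frac{\kappa_{h'}(u)}{\kappa_h(u)}=\int_h^{h'}\big(\sigma(\|u\|/t)-d\big)\frac{dt}{t}.\tag{2.2}$$

**Assumption 3 (Candidates).** The set $\Lambda_n$ is closed in $(0,\infty)$ and contains the dyadic grid $\mathbb D_n=\{2^k:k\in\mathbb Z,\ 1/n\le 2^k\le n\}$. If $h\in\Lambda_n$ and $h\le n/2$, then $2h\in\Lambda_n$.

Both $\Lambda_n=(0,\infty)$ and $\Lambda_n=\mathbb D_n$ are allowed. The following lemma is proved in Appendix B.1. It uses the notation $r_T(x)=\min_{l\in T}\|x-X_l\|$.

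**Lemma 2.1.** *Under Assumptions 1–3, a maximizer $\hat h_n$ exists almost surely. For all $x$, $T$ and $h$,*
$$\log\frac{f_{T,2h}(x)}{f_{T,h}(x)}\ \ge\ \Big(\sigma\Big(\frac{r_T(x)}{2h}\Big)-d\Big)\log2\ \ge\ -d\log 2.\tag{2.3}$$
*If at least half of the points of $T$ have norm at most $\rho$, then for $b\le h$,*
$$\log\frac{f_{T,b}(x)}{f_{T,h}(x)}\ \ge\ -\log2-\sigma\Big(\frac{\|x\|+\rho}{b}\Big)\log\frac hb.\tag{2.4}$$

### 2.3 Illustration: the weight of an extreme observation

By (2.3), an observation at distance $r$ from all the others contributes at least $\sigma(r/2h)/n$, up to constants, in favour of doubling the bandwidth. The rest of the sample can oppose only a bounded amount. A single observation therefore forces a large bandwidth when $\sigma(r)$ is much larger than $n$. Since $\sigma(\|X_n\|)/n\to0$ almost surely exactly when $\sigma(\|X\|)$ is integrable, this suggests the condition in the last column below.

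| Kernel | $\phi(s)$, up to a constant | $\sigma(s)$ | $\mathbb E\,\sigma(\Vert X\Vert)<\infty$ means |
|---|---|---|---|
| Gaussian | $e^{-s^2/2}$ | $s^2$ | finite variance |
| Laplace | $e^{-s}$ | $s$ | finite mean |
| Hall (1987) | $e^{-\log^2(1+s)/2}$ | $\frac{s}{1+s}\log(1+s)$ | finite logarithmic moment |
| Student, $\nu>0$ | $(1+s^2/\nu)^{-(\nu+d)/2}$ | $\frac{(\nu+d)s^2}{\nu+s^2}$ | no condition |

All four kernels satisfy Assumption 2.

## 3 Exact consistency condition for CV bandwidths

Our first result shows that the mechanism just described is the only way in which the rule can fail. In particular, the density may be unbounded and its entropy may be infinite or undefined.

**Theorem 3.1 (Consistency criterion).** *Under Assumptions 1–3, the following hold almost surely, for every density $f$ on $\mathbb R^d$.*

*(a) $n\hat h_n^d\to\infty$.*

*(b) If $\mathbb E\,\sigma(\|X\|)<\infty$, then $\hat h_n\to0$ and $\int|\hat f_n-f|\to0$.*

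*(c) If $\mathbb E\,\sigma(\|X\|)=\infty$, then $\limsup\hat h_n=\infty$ and $\limsup\int|\hat f_n-f|=2$.*

*Sketch of the proof.* The criterion itself need not have a finite limit, so we work only with differences $\mathrm{CV}(h')-\mathrm{CV}(h)$. Lemma 2.1 bounds their terms from below, and a uniform law of large numbers then yields a Fatou lemma for CV averages. If (a) or (b) fails, a subsequence of $\hat h_n$ falls into one of four regimes. In each regime another candidate does strictly better.

1. If $m\hat h_n^d\to0$, almost all validation points are isolated, and $2\hat h_n$ wins by (2.3).
2. If $m\hat h_n^d\to\tau\in(0,\infty)$, the estimate at a point converges to a Poisson shot noise. Doubling the bandwidth amounts to averaging $2^d$ independent copies of it, so $2\hat h_n$ wins by Jensen's inequality.
3. If $\hat h_n\to h\in(0,\infty)$, a small fixed bandwidth wins, because $f*\kappa_h\ne f$.
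4. If $\hat h_n\to\infty$, the bandwidth $1$ wins. The bulk of the sample gains about $d\log \hat h_n$, and by (2.4) the extremes lose only a small multiple of $\log\hat h_n$.

For (c), we show that an infinite moment produces sufficiently isolated observations infinitely often. Details are in Appendices B.2 and B.3. ∎

If $\sigma$ is unbounded, some density has $\mathbb E\,\sigma(\|X\|)=\infty$. This gives the following dichotomy.

**Corollary 3.1.** *Under Assumptions 1–3, likelihood CV is strongly $L^1$-consistent for all densities if and only if $\sigma$ is bounded. This is the case for every Student kernel, including the Cauchy kernel. With the Gaussian kernel, it is strongly $L^1$-consistent if and only if $\mathbb E\|X\|^2<\infty$.*

**Discussion.** The rule never undersmooths enough to lose consistency, whatever the peaks of $f$. This contrasts with the failure of least-squares CV found by Devroye (1989). The condition is also the same for two-fold CV as for leave-one-out, so changing the number of folds cannot repair a failure.

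## 4 Oracle bounds for heavy-tailed kernels

Write $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$, and let $\mathcal R_n(h)=\mathbb E\,H^2(f,f_{n,h})$ be the Hellinger risk of the bandwidth $h$.

**Theorem 4.1 (Oracle inequality for all densities).** *Suppose that Assumptions 1 and 2 hold and that $\sigma$ is bounded. Let $\Lambda_n$ be any finite set of bandwidths, and put $L=1+\log(\max\Lambda_n/\min\Lambda_n)$. For every density $f$,*
$$\mathbb E\,H^2(f,\hat f_n)\le CL\min_{h\in\Lambda_n}\mathcal R_n(h)+\frac{CL^2|\Lambda_n|}{n},$$
*where $C$ depends only on $d$ and $\kappa$.*

*Sketch of the proof.* Let $h_*$ minimize $\mathcal R_n$ over $\Lambda_n$, and put $\gamma_h(x,T)=\log(f_{T,h}(x)/f_{T,h_*}(x))$. By (2.2), $|\gamma_h|\le CL$, although neither log-likelihood is bounded. Decompose
$$\mathrm{CV}(h)-\mathrm{CV}(h_*)=\frac1K\sum_{j=1}^K\int\gamma_h(x,T_j)f(x)\,dx+\mathrm{Dev}_h.\tag{4.1}$$
The first term is controlled by the Hellinger errors of the training estimates.

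For the second, partition $\mathbb R^d$ into a grid $\mathcal P_h$ of cubes of diameter $h$, and set
$$v(h)=\sum_{A\in\mathcal P_h}\min\big(\mu(A),1/n\big).\tag{4.2}$$
This is the probability of the sparse region, each cube being discounted by its expected number of observations when that number exceeds one. It plays the role of $\alpha$ in Aghbalou et al. (2022). Deleting a training point changes $\gamma_h$ by at most $CL^2(v(h)+v(h_*))/n$ in mean square. We also prove that $v(h)\le C(\mathcal R_n(h)+1/n)$. With the balance condition, these bounds give
$$\mathbb E\,\mathrm{Dev}_h^2\le \frac{CL^2}{n}\Big(\mathcal R_n(h)+\mathcal R_n(h_*)+\frac1n\Big).$$
Fluctuations of this size are absorbed by the risk. Finally, (2.1) and convexity transfer the bound from the training estimates to $\hat f_n$. Details are in Appendices B.4 and B.5. ∎

**Corollary 4.1.** *For a Student kernel, any balanced scheme and $\Lambda_n=\mathbb D_n$, every density satisfies*
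$$\mathbb E\,H^2(f,\hat f_n)\le C\log n\,\min_{h\in\mathbb D_n}\mathcal R_n(h)+\frac{C(\log n)^3}{n}.$$

The logarithm in the leading term is a property of the rule itself, as the next result shows. It is proved in Appendix B.6.

**Proposition 4.1 (Tightness).** *Suppose that Assumptions 1 and 2 hold, that $\sigma$ is bounded and that $\Lambda_n=\mathbb D_n$. There are $c,C>0$ such that, for every large $n$, some density $f$ satisfies*
$$\min_{h\in\mathbb D_n}\mathcal R_n(h)\le\frac{C}{\log n}\qquad\text{and}\qquad\mathbb E\,H^2(f,\hat f_n)\ge c.$$

**Discussion.** Theorem 4.1 does not involve $n_V$, so it covers leave-one-out with the same remainder as K-fold. Hold-out procedures based on robust tests achieve a constant in place of $\log n$. By Proposition 4.1, the likelihood cannot do so.

**Remark 4.1 (Comparison between Theorems 3.1 and 4.1).** Neither theorem implies the other. The oracle risk may decrease more slowly than $1/\log n$, and then Theorem 4.1 does not give consistency. Proposition 4.1 is compatible with Theorem 3.1 because its density depends on $n$.

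## 5 Application to smooth densities with heavy tails

**Corollary 5.1.** *Use a Student kernel with $\nu>2$, a balanced scheme and $\Lambda_n=\mathbb D_n$. Suppose that for some $s\in(0,1]$, $q>0$ and $B<\infty$,*
$$H^2\big(f,f(\cdot-u)\big)\le B\|u\|^{2s}\ \text{ for all }u,\qquad \mathbb E\|X\|^q\le B.$$
*With $\theta=q/(q+d)$,*
$$\mathbb E\,H^2(f,\hat f_n)\le C\,n^{-2s\theta/(2s+\theta d)}\log n,$$
*where $C$ depends on $d,\nu,s,q,B$. If $f$ is supported in a fixed ball, one may take $\theta=1$.*

*Proof.* By convexity, $H^2(f,f*\kappa_h)\le Bh^{2s}\int\|u\|^{2s}\kappa(u)\,du$, and the integral is finite. For $h\le1\le r$, separating the cubes that meet the ball of radius $r$ gives $v(h)\le Cr^d/(nh^d)+Br^{-q}$. If $nh^d\ge1$, the choice $r=(nh^d)^{1/(q+d)}$ yields $v(h)\le C(nh^d)^{-\theta}$. For bounded support, $v(h)\le C/(nh^d)$ directly.

Lemma B.5(a) then gives $\mathcal R_n(h)\le C(h^{2s}+(nh^d)^{-\theta})$. Apply Corollary 4.1 with a dyadic $h$ of order $n^{-\theta/(2s+\theta d)}$. ∎

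The case $s=1$ includes every density with finite Fisher information and some finite moment, such as the Cauchy density. For $\theta=1$, the bound is the usual minimax rate for a Hölder-smooth $\sqrt f$ (see Birgé, 1986), up to the logarithm. The rule uses neither $s$ nor $q$.

## 6 Discussion

For the kernels of Assumption 2, almost sure consistency of likelihood CV is now characterized, and a Student kernel removes the problem of extreme observations entirely.

Several questions are not treated here. Convergence in probability may hold under a weaker condition than that of Theorem 3.1, and we have not identified it. Compactly supported kernels fall outside Assumption 2. Theorem 4.1 concerns a finite candidate set, and we have not extended it to a continuum or to bandwidth matrices.

## Appendix A. Generic technical tools

**Proposition A.1.** *Let $Z$ be a square-integrable function of independent variables $X_1,\dots,X_n$. Let $Z^{(l)}$ be obtained by replacing $X_l$ with an independent copy.*

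*(i) (Efron–Stein) $\operatorname{Var}Z\le\sum_l\mathbb E(Z-Z_l)^2$ whenever each $Z_l$ does not depend on $X_l$.*

*(ii) For $q\ge2$, $\|Z-\mathbb EZ\|_q\le C_q\big(\sum_l\|Z-Z^{(l)}\|_q^2\big)^{1/2}$.*

*(iii) (McDiarmid) If $|Z-Z^{(l)}|\le c$ for all $l$, then $\mathbb P(Z-\mathbb EZ>t)\le e^{-2t^2/(nc^2)}$.*

For (i) and (iii), see Boucheron et al. (2013). Part (ii) follows from the inequalities of Burkholder (1973) and Minkowski, applied to the martingale differences $\mathbb E[Z-Z^{(l)}\mid X_1,\dots,X_l]$.

**Proposition A.2.** *Let $f$ be a density on $\mathbb R^d$.*

*(i) (Devroye, 1983) For deterministic $h_n\to0$ with $nh_n^d\to\infty$, we have $\mathbb E\int|f_{n,h_n}-f|\to0$.*

*(ii) (Stein, 1970, Chapter III) If $g\ge0$ is bounded, radial, nonincreasing and integrable, then $\int g(u)f(x-hu)\,du\to f(x)\int g$ as $h\to0$, at every Lebesgue point $x$ of $f$.*

**Proposition A.3.** *(i) (Kochen and Stone, 1964) If $\sum\mathbb P(E_n)=\infty$ and $\mathbb P(E_n\cap E_{n'})\le C\,\mathbb P(E_n)\mathbb P(E_{n'})$ for $n\ne n'$, then infinitely many $E_n$ occur with positive probability.*

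*(ii) (Daniels, 1945) The empirical distribution function $F_m$ of a uniform sample satisfies $\mathbb P(\sup_{0<t\le1}F_m(t)/t>y)\le1/y$.*

## Appendix B. Intermediate results and detailed proofs

### B.1 Proof of Lemma 2.1

We first record four consequences of Assumption 2.

- We have $\sigma(\infty)>d$. Otherwise $\phi(s)\ge\phi(1)s^{-d}$ for $s\ge1$, and $\kappa$ would not be integrable.
- By doubling, $\sigma(As+A)\le C_A(1+\sigma(s))$ for every $A\ge1$.
- Consequently $\sigma$ and $-\log\phi$ grow at most polynomially.
- The product $\sigma\phi$ is bounded, because $\phi(s)\le\phi(0)2^{-\sigma(s/2)}$.

Since $\sigma(\infty)>d$, we have $\kappa_h(u)\to0$ for $u\neq0$, both as $h\to0$ and as $h\to\infty$. The observations are almost surely distinct. So the continuous function $\mathrm{CV}$ tends to $-\infty$ at both ends and attains its maximum on $\Lambda_n$.

Inequality (2.3) follows by applying (2.2) to each term of $f_{T,h}(x)$.

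For (2.4), put $r=\|x\|+\rho$. At least half of the training points lie within distance $r$ of $x$. Since $\phi$ is nonincreasing, they account for at least half of $f_{T,h}(x)$. For each of them, (2.2) gives $\kappa_h(x-X_l)\le(h/b)^{\sigma(r/b)}\kappa_b(x-X_l)$. Summing proves the claim. ∎

### B.2 Intermediate results for the proof of Theorem 3.1

For integers $M,A\ge1$, let
$$G_M=\{x:\|x\|\le M,\ f(x)\le M\},\qquad I_n(A)=\{h:\ nh^d\ge1/A,\ h\le A\}.$$

At the smallest of these bandwidths, one training point can change the estimate by a constant. However, a given validation point is affected in this way only with probability of order $1/n$. The next lemma exploits this, as the variance-sensitive bound of Aghbalou et al. (2022) does on a rare region.

**Lemma B.1.** *Let $\Phi:[0,\infty)^2\to\mathbb R$ be bounded and Lipschitz, and set*
$$S_n(h,h')=\big\langle\mathbf 1_{G_M}(x)\,\Phi(f_{T,h}(x),f_{T,h'}(x))\big\rangle.$$
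*Then $\sup_{h,h'\in I_n(A)}|S_n(h,h')-\mathbb ES_n(h,h')|\to0$ almost surely.*

*Proof.* Constants may depend on $\Phi,M,A$. Replace $X_l$ by an independent copy $X_l'$. By (2.1), the validation pairs with a given validation index have total weight $1/n$. Hence
$$|S_n-S_n^{(l)}|\le\frac Cn\Big(1+\sum_{b\in\{h,h'\}}\ \sum_{z\in\{X_l,X_l'\}}\ \frac1m\sum_{i\ne l}\mathbf 1_{G_M}(X_i)\kappa_b(X_i-z)\Big).$$
Given $z$, the innermost average is a sum of independent terms in $[0,2A\phi(0)]$ with total mean at most $2M$. Its exponential moment is therefore bounded. Thus $\|S_n-S_n^{(l)}\|_{16}\le C/n$, and Proposition A.1(ii) gives
$$\mathbb P(|S_n-\mathbb ES_n|>\varepsilon)\le C\varepsilon^{-16}n^{-8}.$$

Since $\sigma\phi$ is bounded, $|\partial\kappa_h/\partial\log h|\le Ch^{-d}\le Cn$ on $I_n(A)$. It therefore suffices to consider a net of mesh $n^{-2}$ in $(\log h,\log h')$, which has $O(n^6)$ points. A union bound and the Borel–Cantelli lemma conclude the proof. ∎

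For integers $B,c\ge1$, define the bounded Lipschitz function
$$\Phi_{B,c}(u,u')=\chi_B(u)\chi_B(u')\big(c+\log(u'/u)\big)_+ ,$$
where $\chi_B$ is Lipschitz and $\mathbf 1_{[1/B,B]}\le\chi_B\le\mathbf 1_{[1/(2B),2B]}$.

Let $\Omega_0$ be an almost sure event on which Lemma B.1 holds for all $M$ and $A$, for all $\Phi_{B,c}$, and for all functions $\min(1,cu)$ with $c>0$ rational. We also require on $\Omega_0$ the strong law of large numbers for the countably many integrable functions of $X$ used below.

Once an outcome in $\Omega_0$ is fixed, the selected bandwidths are a sequence of numbers. Laws and expectations at these bandwidths are then understood for a fresh training sample of size $m$.

**Lemma B.2 (Fatou lemma for CV averages).** *Let $w=1$, or let $w=1+\sigma(\|\cdot\|)$ if this function is $\mu$-integrable. Fix an outcome in $\Omega_0$. Suppose that along a subsequence $h_n,h_n'\in I_n(A)$, and that:*

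*(i) for $\mu$-almost every $x$, the law of $(f_{T,h_n}(x),f_{T,h'_n}(x))$ converges to that of a pair $(S_x,S_x')$ of positive variables with integrable logarithms;*

*(ii) $\Delta(x)=\mathbb E\log(S'_x/S_x)$ has a $\mu$-integrable negative part;*

*(iii) $\log(f_{T,h_n'}(x)/f_{T,h_n}(x))\ge-Cw(x)$ for all validation pairs.*

*Then, along the subsequence, $\liminf\,(\mathrm{CV}(h_n')-\mathrm{CV}(h_n))\ge\int\Delta\,d\mu$.*

*Proof.* Fix $M$ and an integer $c\ge C\sup_{G_M}w$. At validation points in $G_M$, the log-ratio is at least $\Phi_{B,c}-c$. At the others it is at least $-Cw$. By Lemma B.1, (i) and (2.1), the lower limit is at least
$$\int_{G_M}\big(\mathbb E\,\Phi_{B,c}(S_x,S_x')-c\big)\,\mu(dx)-C\int_{G_M^c}w\,d\mu.$$
As $B\to\infty$, the lower limit of the first integral is at least $\int_{G_M}\Delta\,d\mu$, by Fatou's lemma. Then let $M\to\infty$ and use (ii). ∎

**Lemma B.3.** *Fix $h>0$ and put $\Delta_b=\log(f*\kappa_b/f*\kappa_h)$. For $b\le h$, the negative part of $\Delta_b$ is $\mu$-integrable, and $\liminf_{b\to0}\int\Delta_b\,d\mu>0$.*

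*Proof.* On a cube $Q\in\mathcal P_b$ we have $f*\kappa_b\ge\phi(1)b^{-d}\mu(Q)$. Moreover, for $x,y\in Q$ and any $z$,
$$\kappa_h(x-z)\le h^{-d}\phi\big((\|y-z\|/h-1)_+\big).$$
Averaging over $y\in Q$ and summing over cubes,
$$\int e^{-\Delta_b}d\mu\le\frac{b^d}{\phi(1)}\sum_{Q\in\mathcal P_b}\sup_Q f*\kappa_h\le\frac{d^{d/2}}{\phi(1)}\int\phi\big((\|u\|-1)_+\big)\,du<\infty.$$
So the negative parts of the $\Delta_b$ are uniformly integrable. By Proposition A.2(ii), $\Delta_b\to\log(f/f*\kappa_h)$ $\mu$-almost everywhere. Fatou's lemma gives
$$\liminf_{b\to0}\int\Delta_b\,d\mu\ge\int f\log\frac f{f*\kappa_h}.$$
This divergence is positive. Indeed $f*\kappa_h\ne f$, since the characteristic function of $\kappa_h$ has modulus less than one away from the origin. ∎

The last lemma is in the spirit of results on large summands under an infinite mean (see Kesten, 1972). Let $r_n^*=\max_{i\le n}\min_{l\le n,\,l\ne i}\|X_i-X_l\|$ be the largest nearest-neighbour distance.

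**Lemma B.4.** *If $\mathbb E\,\sigma(\|X\|)=\infty$, then $\limsup\sigma(r_n^*)/n=\infty$ almost surely.*

*Proof.* By the Hewitt–Savage law, the upper limit is almost surely constant. It suffices to show that it exceeds any given number with positive probability. Let $\bar F(t)=\mathbb P(\|X\|>t)$, and note that $\sigma$ is unbounded.

*Case 1: $\sigma\bar F$ is bounded.* Fix $A>0$ and, for large $n$, choose $t_n$ with $\sigma(t_n)=An$. On the event
$$E_n=\{\|X_i\|\le t_n\text{ for all }i<n,\ \|X_n\|>2t_n\}$$
we have $\sigma(r_n^*)\ge An$. Since $\bar F(t_n)=O(1/n)$, there is $c>0$ such that
$$\mathbb P(E_n)\ge c\bar F(2t_n)\ge c\,\mathbb P(\sigma(\|X\|)>DAn).$$
These probabilities are not summable over the multiples of $n_0$. For $n\ne n'$,
$$\mathbb P(E_n\cap E_{n'})\le\bar F(2t_n)\bar F(2t_{n'})\le c^{-2}\mathbb P(E_n)\mathbb P(E_{n'}).$$
Proposition A.3(i) applies.

*Case 2: $\sigma\bar F$ is unbounded.* Let $B>\sigma(2s_1)$ be large and choose $t$ with $\sigma(t)\bar F(t)\ge B$. This inequality forces $t>2s_1$. If $\bar F(t/2)>2D\bar F(t)$, replace $t$ by $t/2$, which preserves the inequality. Since $\bar F$ at least doubles at each replacement, the procedure stops. We then have
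$$\sigma(t)\bar F(t)\ge B,\qquad \pi:=\bar F(t/2)\le2D\bar F(t).$$
As $B\to\infty$, $t\to\infty$ and $\pi\to0$. Let $n$ be a multiple of $n_0$ in $[1/\pi,2/\pi]$. With probability
$$n\bar F(t)(1-\pi)^{n-1}\ge\frac1{32D},$$
one observation has norm above $t$ and all the others have norm at most $t/2$. In that case $\sigma(r_n^*)/n\ge\sigma(t/2)\pi/2\ge B/(2D)$. Let $B\to\infty$ along a sequence. Infinitely many of these events occur with probability at least $1/(32D)$. ∎

### B.3 Detailed proof of Theorem 3.1

Fix an outcome in $\Omega_0$. Within each step, limits are taken along the subsequence under consideration.

**Proof of (a).** If (a) fails, then $m\hat h_n^d\to\tau\in[0,\infty)$ along a subsequence. Eventually $2\hat h_n\in\Lambda_n$, so
$$\mathrm{CV}(2\hat h_n)-\mathrm{CV}(\hat h_n)\le0.\tag{B.1}$$

*The case $\tau=0$.* Let $b_n=\varepsilon n^{-1/d}$, with $\varepsilon>0$ such that $c=\varepsilon^d/\phi(1)$ is rational. If $r_T(x)\le b_n$, then $f_{T,b_n}(x)\ge1/c$. Hence
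$$\mathbf 1\{r_T(x)\le b_n\}\le\min(1,cf_{T,b_n}(x)).$$
Also $\int_{G_M}f_{T,b_n}\,d\mu\le M$. Lemma B.1 therefore gives
$$\limsup\,\langle\mathbf 1\{r_T(x)\le b_n\}\rangle\le\mu(G_M^c)+cM.$$
The right side can be made arbitrarily small by choosing $M$ and then $\varepsilon$.

Choose $s_0$ with $\sigma(s_0)>d$. Since $\hat h_n=o(n^{-1/d})$, we obtain $\langle\mathbf 1\{r_T(x)\le2s_0\hat h_n\}\rangle\to0$. By (2.3), the left side of (B.1) has lower limit at least $(\sigma(s_0)-d)\log2>0$. This is a contradiction.

*The case $\tau>0$.* Write $h=\hat h_n$, and let $x$ be a Lebesgue point with $f(x)>0$. For $\lambda,\lambda'\ge0$, put
$$g(u)=1-\exp\big(-\lambda\kappa(u)-\lambda'2^{-d}\kappa(u/2)\big).$$
The Laplace transform of $mh^d(f_{T,h}(x),f_{T,2h}(x))$ at $(\lambda,\lambda')$ is
$$\Big(1-h^d\int g(u)f(x-hu)\,du\Big)^m,$$
and by Proposition A.2(ii) it converges to $\exp(-\tau f(x)\int g)$. Thus $(f_{T,h}(x),f_{T,2h}(x))$ converges in law to
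$$S_x=\frac1\tau\sum_{u\in\Pi}\kappa(u),\qquad S_x'=\frac1{2^d\tau}\sum_{u\in\Pi}\kappa(u/2),$$
where $\Pi$ is a Poisson process of intensity $\tau f(x)$.

The variable $S_x$ is positive and nondegenerate, with mean $f(x)$. Its logarithm is integrable. Indeed $\tau S_x\ge\phi(r)$, where $r=\min_{u\in\Pi}\|u\|$ has moments of all orders, and $-\log\phi$ grows at most polynomially.

The process $\Pi/2$ has intensity $2^d\tau f(x)$, so it has the law of a superposition of $2^d$ independent copies of $\Pi$. Therefore $S'_x$ has the law of an average of $2^d$ independent copies of $S_x$. Strict concavity gives
$$\Delta(x)=\mathbb E\log S_x'-\mathbb E\log S_x>0.$$
By (2.3), Lemma B.2 applies with $w=1$. The left side of (B.1) has lower limit at least $\int\Delta\,d\mu>0$, again a contradiction.

**Proof of (b).** Fix an integer $\rho$ with $\mathbb P(\|X\|\le\rho)>3/4$. Eventually at most $n/4\le m/2$ observations have norm above $\rho$. Then (2.4) holds for every training set.

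*Suppose that $\hat h_n\to h\in(0,\infty)$ along a subsequence.* By Lemma B.3, some dyadic $b<h$ satisfies $\int\Delta_b\,d\mu>0$. For every $x$, the pair $(f_{T,\hat h_n}(x),f_{T,b}(x))$ converges in law to the constant $(f*\kappa_h(x),f*\kappa_b(x))$. By (2.4) and doubling, Lemma B.2 applies with $h_n'=b$ and $w=1+\sigma(\|\cdot\|)$. So eventually $\mathrm{CV}(b)>\mathrm{CV}(\hat h_n)$ and $b\in\Lambda_n$, a contradiction.

*Suppose that $\hat h_n\to\infty$ along a subsequence.* For $\|x\|\le M$, use $f_{T,1}(x)\ge\phi(M+\rho)/2$ and $f_{T,h}(x)\le\phi(0)h^{-d}$. For $\|x\|>M$, use (2.4) with $b=1$. By (2.1),
$$\mathrm{CV}(1)-\mathrm{CV}(\hat h_n)\ge-C_M+\frac{\log\hat h_n}{n}\sum_{i=1}^n\Big(d\,\mathbf 1\{\|X_i\|\le M\}-\sigma(\|X_i\|+\rho)\mathbf 1\{\|X_i\|>M\}\Big).$$
For large $M$ the summand has a positive mean. The right side then tends to infinity, a contradiction. Hence $\hat h_n\to0$.

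It remains to pass to the error $J_n(h)=\int|f_{n,h}-f|$. This step is classical (Devroye and Györfi, 1985, Chapter 6), and we include it for completeness. For $h\le h'$ we have $\kappa_{h'}\ge(h/h')^d\kappa_h$, so
$$|J_n(h)-J_n(h')|\le\|\kappa_h-\kappa_{h'}\|_1\le2d\log(h'/h).$$
Changing one observation changes $J_n(h)$ by at most $2/n$. Apply Proposition A.1(iii) on a net of mesh $\varepsilon$ in $\log h$, which has $O(\varepsilon^{-1}\log n)$ points, and let $\varepsilon\to0$. Almost surely,
$$\limsup_n\ \sup_{n^{-1/d}\le h\le1}\big(J_n(h)-\mathbb EJ_n(h)\big)\le0.$$
By (a) and Proposition A.2(i), the deterministic function $h\mapsto\mathbb EJ_n(h)$ tends to zero along $\hat h_n$. Thus $J_n(\hat h_n)\to0$.

**Proof of (c).** By Lemma B.4, $\sigma(r_n^*)/n\to\infty$ along a subsequence. Suppose that $\hat h_n\le M$ along a further subsequence, so that (B.1) holds eventually. The most isolated observation has validation weight $1/n$ and is at distance at least $r_n^*$ from each of its training sets. By (2.3) and doubling,
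$$\mathrm{CV}(2\hat h_n)-\mathrm{CV}(\hat h_n)\ge\Big(\frac{\sigma(r_n^*/(2M))}{n}-d\Big)\log2\longrightarrow\infty.$$
This contradicts (B.1), so $\hat h_n\to\infty$ along the first subsequence. There $\hat f_n\le\phi(0)\hat h_n^{-d}\to0$, and
$$\int|\hat f_n-f|=2-2\int\min(\hat f_n,f)\to2. \qquad ∎$$

### B.4 Intermediate results for the proof of Theorem 4.1

From now on $\sigma\le a<\infty$, where necessarily $a>d$. Constants depend only on $d$ and $\kappa$. For $s\ge1$ we have $\phi(s+1)\ge\phi(2s)\ge2^{-a}\phi(s)$, and $\phi$ is bounded below on $[0,2]$. So there is $c_1\in(0,1]$ such that
$$\kappa_h(u')\ge c_1\kappa_h(u)\quad\text{whenever }\|u-u'\|\le h.\tag{B.2}$$
For $l\in T$, define the weight
$$W_l^h(x)=\frac{\kappa_h(x-X_l)}{\sum_{k\in T}\kappa_h(x-X_k)}.$$

**Lemma B.5.** *Let $n/2\le m\le n$ and $|T|=m$, and let $X$ be independent of the sample. Then:*

*(a) $H^2(f,f*\kappa_h)\le\mathcal R_m(h)\le2H^2(f,f*\kappa_h)+Cv(h)$;*

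*(b) $\operatorname{Var}H^2(f,f_{T,h})\le C(\mathcal R_m(h)+v(h))/n$;*

*(c) $\mathbb E\,W_l^h(X)^2\le Cv(h)/n$;*

*(d) $v(h)\le C(\mathcal R_m(h)+1/n)$.*

*Proof.* We use the elementary bound
$$\mathbb E\,\frac1{1+\mathrm{Bin}(k,p)}\le\min\Big(1,\frac1{(k+1)p}\Big).\tag{B.3}$$
Put $g=f_{T,h}$ and $g_l=g-\kappa_h(\cdot-X_l)/m$, so that $g-g_l=gW_l^h$ and $\int(g-g_l)=1/m$. Let $N_l\ge1$ be the number of training points in the cube of $\mathcal P_h$ containing $X_l$. By (B.2), $W_l^h\le1/(c_1N_l)$ everywhere. Since $(\sqrt g-\sqrt{g_l})^2\le(g-g_l)W_l^h$, (B.3) gives
$$\mathbb E\sum_{l\in T}\int(\sqrt g-\sqrt{g_l})^2\le\frac1{c_1m}\sum_{l\in T}\mathbb E\frac1{N_l}\le Cv(h).\tag{B.4}$$

*(a)* The lower bound is Jensen's inequality. Any nonnegative variable $Y$ satisfies $\mathbb E(\sqrt Y-\sqrt{\mathbb EY})^2\le2\operatorname{Var}\sqrt Y$. Apply this and Proposition A.1(i) to $Y=g(x)$, and integrate in $x$. By (B.4), $\mathbb E\,H^2(g,f*\kappa_h)\le Cv(h)$. The triangle inequality gives the upper bound.

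*(b)* Let $Z=H^2(f,g)$ and $Z_l=\int(\sqrt f-\sqrt{g_l})^2$. Then
$$Z-Z_l=\int(g-g_l)\,\frac{\sqrt g+\sqrt{g_l}-2\sqrt f}{\sqrt g+\sqrt{g_l}}.$$
By Cauchy–Schwarz for the measure $(g-g_l)\,dx$,
$$(Z-Z_l)^2\le\frac1m\int W_l^h\Big(8(\sqrt g-\sqrt f)^2+2(\sqrt g-\sqrt{g_l})^2\Big).$$
Sum over $l$, using $\sum_lW_l^h=1$ and (B.4), and apply Proposition A.1(i).

*(c)* Let $N(x)$ be the number of training points in the cube containing $x$. Each weight is at most $1$, and at most $\phi(0)/(\phi(1)N(x))$ when $N(x)\ge1$. Hence
$$\sum_lW_l^h(x)^2\le\max_lW_l^h(x)\le\frac C{1+N(x)}.$$
Take expectations, and use (B.3) and the symmetry in $l$.

*(d)* Fix $A\in\mathcal P_h$ with $p=\mu(A)>0$, and put
$$F=\int_Ag=\frac1m\sum_{l\in T}\psi(X_l),\qquad\psi(z)=\int_A\kappa_h(x-z)\,dx.$$
We have $0\le\psi\le1$, and $\psi\ge c_0:=\phi(1)d^{-d/2}$ on $A$. By Cauchy–Schwarz,
$$\int_A(\sqrt g-\sqrt f)^2\ge(\sqrt F-\sqrt p)^2\ge\frac{(F-p)^2}{2(F+p)}.$$

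Let $\delta=|\mathbb EF-p|$ and $U=\mathbb E(F-p)^2=\operatorname{Var}F+\delta^2$. Since $\mathbb E(F-\mathbb EF)^3\le\operatorname{Var}F/m$, expanding the cube gives
$$\mathbb E\big[(F-p)^2(F+p)\big]=\mathbb E(F-p)^3+2pU\le U(1/m+3\delta+2p).$$
Another application of Cauchy–Schwarz yields
$$\mathbb E\int_A(\sqrt g-\sqrt f)^2\ge\frac{U}{2(1/m+3\delta+2p)}.\tag{B.5}$$

If $\delta\ge p+1/m$, the right side of (B.5) is at least $\delta/10\ge1/(10m)$. Otherwise its denominator is at most $10(p+1/m)$. Using $(\mathbb EF)^2\le2p^2+2\delta^2$ and $m\ge2$,
$$U\ge\frac{c_0^2p-(\mathbb EF)^2}m+\delta^2\ge\frac{c_0^2p-2p^2}m.$$
So in both cases the right side of (B.5) is at least $c\min(p,1/n)$, provided that $p\le c_0^2/4$. At most $4/c_0^2$ cubes violate this condition, and each contributes at most $1/n$ to $v(h)$. Summing over the cubes proves (d). ∎

The next lemma relies on standard comparisons between Kullback–Leibler and Hellinger losses (see Birgé and Massart, 1998). Only the ratio of the two candidates needs to be bounded.

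**Lemma B.6.** *Let $g,g_*$ be positive densities such that $\gamma=\log(g/g_*)$ satisfies $|\gamma|\le\ell$. For every density $f$,*
$$\int f\gamma\le-\tfrac14H^2(f,g)+(5+3\ell)H^2(f,g_*),$$
$$\int f\gamma^2\le C(1+\ell)^2\big(H^2(f,g)+H^2(f,g_*)\big).$$

*Proof.* Write $H_*=H(f,g_*)$ and
$$\mathcal K=-\int g_*\gamma=\int g_*(e^\gamma-1-\gamma).$$
The inequality $e^t-1-t\ge t^2/(2+|t|)$ gives $\int g_*\gamma^2\le(2+\ell)\mathcal K$. Since
$$f-g_*=(\sqrt f-\sqrt{g_*})^2+2\sqrt{g_*}(\sqrt f-\sqrt{g_*}),$$
we get
$$\int f\gamma\le-\mathcal K+\ell H_*^2+2H_*\sqrt{(2+\ell)\mathcal K}\le-\tfrac12\mathcal K+(4+3\ell)H_*^2.$$
The first claim follows from $\mathcal K\ge H^2(g,g_*)\ge\frac12H^2(f,g)-H_*^2$.

For the second, use $f\le2(\sqrt f-\sqrt{g_*})^2+2g_*$ and $|e^{t/2}-1|\ge|t|/(2+|t|)$. They give
$$\int f\gamma^2\le2\ell^2H_*^2+2(2+\ell)^2H^2(g,g_*),$$
and the triangle inequality concludes. ∎

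The last lemma combines the balance condition with a covariance argument that is classical for deleted estimates (Rogers and Wagner, 1978; see also Bayle et al., 2020).

**Lemma B.7.** *Let $\gamma(x,T)$ be bounded and symmetric in the training points, and put $\xi(x,T)=\gamma(x,T)-\int\gamma(y,T)\,\mu(dy)$. Under Assumption 1, for $|T|=m$ and $l\in T$,*
$$\mathbb E\,\langle\xi(x,T)\rangle^2\le\frac1n\,\mathbb E\,\gamma(X,T)^2+\mathbb E\big(\gamma(X,T)-\gamma(X,T\setminus\{l\})\big)^2.$$

*Proof.* Expand the square into products $\xi(X_i,T)\xi(X_{i'},T')$. By (2.1), those with $i=i'$ have total weight $1/n$. Each has expectation at most $\mathbb E\gamma(X,T)^2$.

Let $i\ne i'$. Any variable $\xi(X_i,S)$ with $i\notin S$ has mean zero given all observations other than $X_i$. Consequently,
$$\mathbb E\big[\xi(X_i,T)\xi(X_{i'},T')\big]=\mathbb E\Big[\big(\xi(X_i,T)-\xi(X_i,T\setminus\{i'\})\big)\big(\xi(X_{i'},T')-\xi(X_{i'},T'\setminus\{i\})\big)\Big].$$
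By Cauchy–Schwarz, and since centering reduces second moments, this is at most the last term in the statement. ∎

### B.5 Detailed proof of Theorem 4.1

Recall the decomposition (4.1), and set
$$Z_h=\frac1K\sum_{j=1}^KH^2(f,f_{T_j,h}),\qquad\theta_h=\mathcal R_m(h)+\mathcal R_m(h_*)+\frac1n.$$
Then $\mathbb EZ_h=\mathcal R_m(h)$. By Lemma B.5(d), $v(h)+v(h_*)\le C\theta_h$.

**Bounding the mean term.** By (2.2), $|\gamma_h|\le aL$. Lemma B.6 bounds the first term of (4.1) by $-Z_h/4+CLZ_{h_*}$. The left side of (4.1) is nonnegative at $\hat h=\hat h_n$, so
$$Z_{\hat h}\le CLZ_{h_*}+4\,\mathrm{Dev}_{\hat h}.\tag{B.6}$$

**Bounding the deviations.** The normalizing factors cancel in $\gamma_h$, so
$$\gamma_h(x,T)-\gamma_h(x,T\setminus\{l\})=\log\big(1-W_l^{h_*}(x)\big)-\log\big(1-W_l^h(x)\big).$$
If both weights are at most $1/2$, the absolute value is at most $2(W_l^h+W_l^{h_*})$. In every case it is at most $2aL$. It is therefore always at most $CL(W_l^h+W_l^{h_*})$, and by Lemma B.5(c) its mean square is at most $CL^2\theta_h/n$.

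Lemma B.6 also gives $\mathbb E\gamma_h(X,T)^2\le CL^2\theta_h$. By Lemma B.7,
$$\mathbb E\,\mathrm{Dev}_h^2\le CL^2\theta_h/n.$$
The variance of an average of identically distributed variables is at most their common variance, so Lemma B.5(b) gives $\operatorname{Var}Z_h\le C\theta_h/n$. Therefore
$$Y_h:=8\,\mathrm{Dev}_h+\mathcal R_m(h)-Z_h\qquad\text{satisfies}\qquad\mathbb EY_h^2\le CL^2\theta_h/n.\tag{B.7}$$

**Assembling terms.** Multiply (B.6) by two and subtract $Z_{\hat h}$ from both sides. This gives
$$Z_{\hat h}\le CLZ_{h_*}+(Y_{\hat h}-\theta_{\hat h})+\mathcal R_m(h_*)+\frac1n.$$
Since $y-\theta\le y^2/(4\theta)$ for $\theta>0$, (B.7) yields
$$\mathbb E(Y_{\hat h}-\theta_{\hat h})\le\sum_{h\in\Lambda_n}\frac{\mathbb EY_h^2}{4\theta_h}\le\frac{CL^2|\Lambda_n|}n.$$

By Lemma B.5(a) and (d), applied with sample sizes $m$ and $n$, we have $\mathcal R_m(h_*)\le C(\mathcal R_n(h_*)+1/n)$. Finally, (2.1) and the convexity of $H^2(f,\cdot)$ give $H^2(f,\hat f_n)\le Z_{\hat h}$. Taking expectations proves the theorem. ∎

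### B.6 Proof of Proposition 4.1

Let $\varepsilon=A/\log n$, where $A$ is a large constant fixed below, and let $\ell=1/(2\lceil n^{1/(4d)}\rceil)$. Define
$$E=\{x\in[0,1)^d:\lfloor x_1/\ell\rfloor\text{ is even}\},\qquad Q=[n^5,2n^5]^d,$$
$$f=2(1-\varepsilon)\mathbf 1_E+\varepsilon n^{-5d}\mathbf 1_Q.$$

**The oracle risk.** Take a dyadic $h$ of order $n^{-1/(2d)}$. Then $v(h)\le\varepsilon+C/(nh^d)$ and
$$H^2(f,f*\kappa_h)\le\|f-f*\kappa_h\|_1\le2\varepsilon+C\int\min(1,h\|u\|/\ell)\,\kappa(u)\,du.$$
Since $\sigma(\infty)>d$, the kernel has a moment of some positive order. The last integral is thus $O(n^{-c})$ for some $c>0$. Lemma B.5(a) gives $\mathcal R_n(h)\le C\varepsilon$ for large $n$.

**A likely event.** With probability tending to one, $Q$ contains between $\varepsilon n/2$ and $n/4$ observations, and each of them is at distance at least $n$ from all other observations.

For fixed $x$, let $Y(x)$ be the supremum, over balls centered at $x$, of the empirical mass of the training sample divided by the $\mu$-mass. The kernel is a mixture of indicators of balls, so
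$$f_{T,h}(x)\le Y(x)\,f*\kappa_h(x)\le2Y(x)\qquad\text{for all }h.$$
We have $Y(x)\ge1$, and Proposition A.3(ii) gives $\mathbb E\log(2Y(x))\le2$. By Markov's inequality, $\langle\log(2Y(x))\rangle\le8$ with probability at least $3/4$. For large $n$, all these properties hold together with probability at least $1/2$.

**The selected bandwidth.** Work on this event, and let $h\le\ell$. At validation points in $Q$, (2.2) gives
$$\log\frac{f_{T,1}(x)}{f_{T,h}(x)}\ge(\sigma(n)-d)\log\frac1h\ge c\log n.$$
At validation points in $E$, we have $f_{T,1}(x)\ge\phi(\sqrt d)/2$ and $f_{T,h}(x)\le2Y(x)$. Hence
$$\mathrm{CV}(1)-\mathrm{CV}(h)\ge\frac{cA}2-\big|\log(\phi(\sqrt d)/2)\big|-8,$$
which is positive for $A$ large enough. So $\hat h_n>\ell$.

By (B.2), $\hat f_n(x+\ell e_1)\ge c_1\hat f_n(x)$ for all $x$, whereas $f$ vanishes on $E+\ell e_1$. With $y=\int_E\hat f_n$, we obtain
$$H^2(f,\hat f_n)\ge\big(\sqrt{1-\varepsilon}-\sqrt y\big)^2+c_1y.$$
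For $\varepsilon\le1/2$, the right side is bounded below by a positive constant, uniformly in $y$. Since the event has probability at least $1/2$, the proposition follows. ∎
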